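\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Test}[1]{\textup{\texttt{Test}}_p[#1]}
\newcommand{\Disc}[1]{\textup{\texttt{Disc}}_p[#1]}
\newcommand{\Bal}[1]{\textup{\texttt{Bal}}_p[#1]}
\newcommand{\Wit}[1]{\textup{\texttt{Witness}}_p[#1]}
\newcommand{\CD}[1]{\textup{\texttt{CliqueDisc}}_p[#1]}
\newcommand{\Expand}[1]{\textup{\texttt{Expand}}_p[#1]}
\newcommand{\Dev}[1]{\textup{\texttt{Deviation}}_p[#1]}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
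\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\av}{av}

\title{The Lattice of Hypergraph Quasirandomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lenz and Mubayi determined the implications among three families of quasirandom properties of
$k$-uniform hypergraphs, and Towsner extended their poset to a family indexed by antichains.
We classify all discrepancy properties at once. Consider any property which asks that the edges be
evenly distributed with respect to some family of bounded test functions. If it holds for the random
hypergraph and depends only on limiting subhypergraph densities, then it is equivalent to exactly one
member of an explicit finite distributive lattice. For $k=3$ this lattice has $60$ elements, of which
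$8$ are Towsner's properties. This answers a question of Chung for discrepancy properties.

We also find the optimal exponent in the error term of every implication in the poset of Lenz and
Mubayi. In particular, deviation is at most the square of clique discrepancy, up to a logarithmic factor.
\end{abstract}

\section{Introduction}

Thomason~\cite{Tho} and Chung, Graham, and Wilson~\cite{CGW} discovered that many different ways in
which a dense graph can resemble the random graph are equivalent. For hypergraphs, where the subject
begins with Chung and Graham~\cite{CG}, the corresponding properties separate into many classes. This
led Chung to the following problem.

\begin{problem} \label{prob} \textbf{(Chung~\cite{Ch90,Ch12})}
Describe the lattice formed by the quasirandom properties of $k$-uniform hypergraphs, and find the
position in it of a given property.
\end{problem}

Lenz and Mubayi~\cite{LM} found all implications among the properties $\Expand{\pi}$, $\CD{\ell,s}$,
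and $\Dev{\ell}$. Towsner~\cite{Tow} placed these in a larger family indexed by antichains, proved that
its members are distinct, and remarked that they seem to capture dense quasirandomness completely.
Aigner-Horev, Conlon, H\`an, Person, and Schacht~\cite{ACHPS} gave combinatorial proofs of his main
equivalences. These results compare the members of a prescribed list, and leave open which other
properties exist. Our main result solves Problem~\ref{prob} for arbitrary discrepancy properties.

Fix $k\ge2$ and $0<p<1$. A \emph{hypergraph sequence} $\cH=\{H_i\}$ consists of $k$-uniform hypergraphs
with vertex sets $V_i=[n_i]$, where $n_i\to\infty$. We usually drop the index $i$. We write $\av$ for a
uniform average over vertices, and $\ip gh=\av_{x\in V^k}g(x)h(x)$. The \emph{diagonal} of $V^k$ is the
set of tuples with a repeated entry. Define $f_H:V^k\to[-1,1]$ to be $0$ on the diagonal and
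$\one[\{x_1,\dots,x_k\}\in E(H)]-p$ elsewhere. For each $n$, let $\cB_n$ be any set of functions
$[n]^k\to[-1,1]$, called \emph{tests}, and let $\cB=\{\cB_n\}$.
\begin{itemize}
\item $\Test{\cB}$: \ $\sup_{B\in\cB_n}|\ip{f_H}{B}|=o(1)$.
\end{itemize}
A \emph{discrepancy property} is a property of this form, and the supremum is its \emph{error}. Let
$t(F,H)$ be the proportion of injections $V(F)\to V(H)$ which map edges to edges.

\begin{definition}
A discrepancy property is \emph{admissible} if
\begin{itemize}
\item[(i)] it holds almost surely for the sequence of random hypergraphs $G^{(k)}(n,p)$, and
\item[(ii)] whenever it holds for $\{H_i\}$ and $t(F,H_i)-t(F,H'_i)\to0$ for every $F$, it holds for $\{H'_i\}$.
\end{itemize}
\end{definition}

Without (ii) one could use unrelated tests for different $n$ and obtain uncountably many properties.
Nothing is assumed about the form of the tests.

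A \emph{pattern} is an antichain $\cA$, possibly empty, of nonempty subsets of $[k]$. Its \emph{support}
is $\bigcup\cA$, and it is \emph{proper} if $\cA\ne\{[k]\}$. For $g:V^k\to\mathbb R$ let
\[
  \|g\|_{\cA}=\sup\Big\{\Big|\av_x g(x)\prod_{A\in\cA}u_A(x_A)\Big| \ :\ u_A:V^A\to[-1,1]\Big\}.
\]
Let $T_j$ be the operator which averages over $x_j$, and for $J\subseteq[k]$ let
$\Delta_J=\prod_{j\in J}(I-T_j)\prod_{j\notin J}T_j$. For a proper pattern $\cA$ with support $J$, define
the following properties. The first is Towsner's, and the second is a balanced version of it.
\begin{itemize}
\item $\Disc{\cA}$: \ $\|f_H\|_{\cA}=o(1)$.
\item $\Bal{\cA}$: \ $\|\Delta_Jf_H\|_{\cA}=o(1)$.
\end{itemize}

\begin{definition}
Write $\cA'\le\cA$ if, after a permutation of $[k]$, every member of $\cA'$ is contained in a member of
$\cA$. Write $\cA'\preceq\cA$ if in addition the two supports have the same size. Let $P_k$ be the set of
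proper patterns up to permutations of $[k]$, partially ordered by $\preceq$.
\end{definition}

\begin{thm} \label{thm:main}
A discrepancy property is admissible if and only if it is equivalent to
$\bigwedge_{\cA\in\cS}\Bal{\cA}$ for some down-set $\cS$ of $P_k$. The down-set is unique, and the
property with down-set $\cS$ implies the property with down-set $\cS'$ if and only if
$\cS'\subseteq\cS$. The down-set of $\Disc{\cA}$ is $\{\cA':\cA'\le\cA\}$.
\end{thm}

Thus the admissible properties form a finite distributive lattice. Writing $12|3$ for
$\{\{1,2\},\{3\}\}$ and so on, $P_3$ is the disjoint union of the four chains
\[
  \emptyset,\qquad 1,\qquad 1|2\prec12,\qquad 1|2|3\prec12|3\prec12|13\prec12|13|23 .
\]
So for $k=3$ there are exactly $2\cdot2\cdot3\cdot5=60$ properties, counting the vacuous one. Only $10$
are conjunctions of Towsner's properties. A concrete new one appears at the end of
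Section~\ref{sec:lattice}.

Our next result explains why the standard ways of defining a property stay inside Towsner's family. A
\emph{structure} $G$ of arity $r$ on $V$ assigns a color from a fixed finite set to every tuple of at most
$r$ distinct vertices. For an injection $y:[q]\to V$, let $G[y]$ be the induced structure on $[q]$. A class
$\cG$ is \emph{hereditary} if $G\in\cG$ implies $G[y]\in\cG$. For example, graphs, triangle-free graphs,
tournaments, and permutations form hereditary classes. A \emph{rule} is a function $\Phi$ from structures
on $[k]$ to $[-1,1]$ which is invariant under permutations of $[k]$. Let $\Phi_G(x)$ be $0$ on the diagonal
and $\Phi(G[x])$ elsewhere.
\begin{itemize}
\item $\Wit{\cG,\Phi}$: \ $\sup|\ip{f_H}{\Phi_G}|=o(1)$, the supremum being over $G\in\cG$ on $V(H)$.
\end{itemize}

\begin{thm} \label{thm:witness}
For every hereditary class $\cG$ of arity $k-1$ and every rule $\Phi$, the property $\Wit{\cG,\Phi}$ is
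equivalent to a conjunction of properties $\Disc{\cA}$.
\end{thm}

When $\cG$ consists of all colorings of the sets of size less than $k$, the conjunction can be read off
from $\Phi$. Fix an orthonormal basis, containing the constant $1$, of the real functions on the uniformly
distributed color set. For a coloring $K$ of the nonempty proper subsets $A$ of $[k]$, expand
\begin{equation} \label{eq:fourier}
  \Phi(K)=\sum_\gamma\widehat\Phi(\gamma)\prod_A\gamma_A(K(A)),
\end{equation}
where $\gamma$ assigns a basis function $\gamma_A$ to each $A$. The \emph{pattern of $\gamma$} consists of
the maximal sets $A$ with $\gamma_A\ne1$. Let $\cS(\Phi)$ be the set of patterns of those $\gamma$ with
$\widehat\Phi(\gamma)\neq0$.

\begin{thm} \label{thm:linear}
There are $c,C>0$, depending only on $\Phi$ and the basis, such that for all $n\ge k$ and all symmetric
$f:[n]^k\to\mathbb R$ vanishing on the diagonal,
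\[
  c\max_{\cA\in\cS(\Phi)}\|f\|_{\cA}\ \le\ \max_G|\ip f{\Phi_G}|\ \le\ C\max_{\cA\in\cS(\Phi)}\|f\|_{\cA},
\]
where $G$ ranges over all colorings of the nonempty subsets of $[n]$ of size less than $k$.
\end{thm}

As one consequence, Chung's original definition of $\CD{\ell,s}$ is equivalent to the one in~\cite{LM}, as
Lenz and Mubayi expected (Corollary~\ref{cor:cd}).

Lastly, we turn to deviation. For $2\le\ell\le k$ let
\[
  \dev_\ell(g)=\av\prod_{\omega\in\{0,1\}^\ell}g(x_1,\dots,x_{k-\ell},y_1^{\omega_1},\dots,y_\ell^{\omega_\ell}).
\]
The property $\Dev{\ell}$ states that its error $\dev_\ell(f_H)$ is $o(1)$; for $p=\frac12$ this is the
even/odd octahedron condition of~\cite{CG,LM}. Write $\|g\|_\square=\|g\|_{\cA}$ for
$\cA=\binom{[k]}{k-1}$. The standard estimate for $|g|\le1$ is $\dev_k(g)\le\|g\|_\square$
(see~\cite{ACHPS,VW}).

\begin{thm} \label{thm:dev}
For every $k\ge2$ there is a $C_k$ such that every nonzero $g:V^k\to[-1,1]$ satisfies
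\[
  \dev_k(g)\le C_k\|g\|_\square^2\,\big(\log(e/\|g\|_\square)\big)^{k-2}.
\]
\end{thm}

For $k=2$, Yue~\cite{Yue} recently used Grothendieck's inequality to obtain the exponent $3/2$; the
exponent $2$ in that case can also be deduced from the direct product theorem of Lee, Shraibman, and
\v Spalek~\cite{LSS}. The new content is the case $k\ge3$, where we do not know whether the logarithm is needed.

The \emph{exponent} of an implication $P\Rightarrow Q$ is the supremum of those $\alpha$ for which there is a
$C$ with $\mathrm{error}(Q)\le C\,\mathrm{error}(P)^\alpha+o(1)$ for all hypergraph sequences.

\begin{thm} \label{thm:exponents}
For $k\ge3$, the exponent of every implication in the poset of Lenz and Mubayi is given by Table~\ref{tab}.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|l|}
\hline
Range & Implication & Exponent & Proof \\ \hline
whenever valid & $P\Rightarrow Q$ & $1$ & Corollary~\ref{cor:cd} \\ \hline
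whenever valid & $\Dev{\ell}\Rightarrow Q$ & $2^{-\ell}$ & Section~\ref{sec:dev} \\ \hline
$j\le\ell$ & $\Dev{\ell}\Rightarrow\Dev{j}$ & $2^{j-\ell}$ & Section~\ref{sec:dev} \\ \hline
$j<k$ & $\CD{k-1,s}\Rightarrow\Dev{j}$ & $1$ & Section~\ref{sec:dev} \\ \hline
 & $\CD{k-1,s}\Rightarrow\Dev{k}$ & $2$ & Theorem~\ref{thm:dev} \\ \hline
\end{tabular}
\caption{Exponents. Here $P$ and $Q$ are expansion or clique discrepancy properties.}
\label{tab}
\end{table}

Several ingredients come from earlier work. The operators $\Delta_J$ give the Hoeffding, or generalized
Walsh, decomposition. Hatami, Hatami, and Li~\cite{HHL} and Janson~\cite{Jan} used it to analyze tests given by
vertex classes of prescribed sizes. The finer decomposition in Section~\ref{sec:imp} is a Hilbert space form of
the $\sigma$-algebras of Elek and Szegedy~\cite{ES} and Towsner~\cite{Tow}. Our random sign construction
extends those of~\cite{LM,Tow}. The main new tool, Lemma~\ref{lem:transfer}, perturbs the labels of an
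exchangeable array, in the spirit of the work of Coregliano and Razborov~\cite{CR} on unique coupleability.
Their properties constrain several edges jointly, and Theorem~\ref{thm:main} does not classify such
nonlinear conditions.

Section~\ref{sec:imp} develops the decomposition which yields the implications in Theorem~\ref{thm:main},
and Section~\ref{sec:con} contains two constructions. We prove Theorem~\ref{thm:main} in
Section~\ref{sec:lattice}, Theorems~\ref{thm:witness} and~\ref{thm:linear} in Section~\ref{sec:wit}, and
Theorems~\ref{thm:dev} and~\ref{thm:exponents} in Section~\ref{sec:dev}.

\section{Implications} \label{sec:imp}

\subsection{Flat functions}

Let $\cQ$ be a nonempty family of subsets of a finite set $I$, and let $g:V^I\to[-1,1]$. Define $\|g\|_{\cQ}$
as for patterns, and let $\dev_{\cQ}(g)=\av\prod_{\omega\in\{0,1\}^{\cQ}}g(x^\omega)$. Here there is one
independent vertex for each $j\in I$ and each value of $(\omega_Q)_{Q\not\ni j}$, and $x_j^\omega$ is that
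vertex. We use the standard inequalities~\cite{Tow,ACHPS}
\begin{equation} \label{eq:cs}
  \|g\|_{\cQ}^{2^{|\cQ|}}\le\dev_{\cQ}(g)\le\|g\|_{\cQ}.
\end{equation}
For the first, apply the Cauchy--Schwarz inequality once for each $Q$; this removes $u_Q$ and duplicates the
variables outside $Q$. For the second, fix all variables except those of $x^0$, and note that if
$\omega_Q=1$ then $x^\omega$ shares with $x^0$ only variables indexed by $Q$.

A sequence of functions is \emph{bounded} if it is bounded uniformly in $i$. For a nonempty set $A$ let
$\partial A=\{A\setminus\{a\}:a\in A\}$. A bounded sequence $u:V^A\to\mathbb R$ is \emph{flat} if
$\|u\|_{\partial A}=o(1)$. Suppose that $w$ is a product of boundedly many bounded functions, each of which
omits some variable $x_a$ with $a\in A$. Fixing the variables outside $A$ shows that for flat $u$,
\begin{equation} \label{eq:flat}
  \av u(x_A)\,w=o(1)\quad\text{uniformly in }w.
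\end{equation}

\begin{definition}
An \emph{$\cA$-product} is a sequence $\prod_{A\in\cA}u_A(x_A)$ in which every $u_A$ is flat. The
\emph{spectrum} $\spec(g)$ of a bounded sequence $g:V^k\to\mathbb R$ is the set of patterns $\cA$ for which,
along some subsequence, there is an $\cA$-product $U$ with $|\ip gU|$ bounded away from zero.
\end{definition}

If $g$ is symmetric, then $\spec(g)$ is closed under permutations of $[k]$. Let ${\downarrow}\cA$ be the
family of nonempty subsets of members of $\cA$.

\begin{lemma} \label{lem:decomp}
Let $g,h:V^k\to\mathbb R$ be bounded sequences.
\begin{itemize}
\item[(a)] The spectrum of an $\cA$-product is contained in $\{\cA\}$.
\item[(b)] If $\spec(g)\cap\spec(h)=\emptyset$, then $\ip gh=o(1)$.
\item[(c)] $\|g\|_{\cA}=o(1)$ if and only if no $\cA'\in\spec(g)$ satisfies $\cA'\subseteq{\downarrow}\cA$.
\item[(d)] $\spec(\Delta_Jg)$ consists of the members of $\spec(g)$ with support $J$.
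\end{itemize}
\end{lemma}

\begin{proof}
Let $\cA\ne\cA'$ and take a largest set $A$ in their symmetric difference, say $A\in\cA$. Since $\cA$ is an
antichain, $A$ lies in no other member of $\cA$ and in no member of $\cA'$. By~\eqref{eq:flat}, the inner
product of an $\cA$-product and an $\cA'$-product is $o(1)$. This proves (a).

Fix a nonprincipal ultrafilter $\cU$ on the indices $i$. Let $L$ be the Hilbert space obtained from the bounded
sequences with the inner product $\lim_{\cU}\ip gh$, by factoring out null vectors and completing. In the rest
of this proof flatness refers to limits along $\cU$. Let $L_{\cA}$ be the closed span of the $\cA$-products. As
above, these spaces are pairwise orthogonal. Every subsequence belongs to some $\cU$, and finitely many
$\cU$-limits become ordinary limits along a subsequence. Hence $\cA\in\spec(g)$ if and only if $g$ has a nonzero
projection on $L_{\cA}$ for some $\cU$.

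Let $\cD$ be a family of nonempty subsets of $[k]$ which is closed under taking nonempty subsets. Let $L(\cD)$ be
the closed span of the products $\prod_{A\in\cD}g_A(x_A)$ of bounded sequences. We claim that
\begin{equation} \label{eq:sum}
  L(\cD)=\bigoplus_{\cA\subseteq\cD}L_{\cA}.
\end{equation}

First we split a bounded sequence $g:V^A\to\mathbb R$. Call a sequence of partitions of $V^A$ \emph{simple} if it
is generated by a fixed number of sets, each defined without using some $x_a$. For simple $\cP$, the conditional
expectation $\E(g|\cP)$ is bounded by $\sup|g|$ and is a finite sum of products of bounded functions of proper
subsets of $A$. Let $\sigma$ be the supremum of $\|\E(g|\cP)\|_L^2$ over simple $\cP$. Choose successively finer
simple $\cP_j$ such that $g^j=\E(g|\cP_j)$ satisfies $\|g^j\|_L^2\to\sigma$. By Pythagoras' theorem, $(g^j)$ is
Cauchy in $L$.

Its limit is represented by a bounded sequence $s$. Indeed, choose decreasing sets $I_j\in\cU$ with
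$\min I_j\ge j$ such that $\av(g^a_i-g^b_i)^2\le\|g^a-g^b\|_L^2+1/j$ for all $a,b\le j$ and $i\in I_j$. Put
$s_i=g_i^{j}$ for $i\in I_j\setminus I_{j+1}$, and $s_i=0$ for $i\notin I_1$. Then
$\|s-g^a\|_L\le\sup_{b\ge a}\|g^b-g^a\|_L\to0$.

The sequence $u=g-s$ is flat. To see this, let $w=\prod_{a\in A}w_a(x_{A\setminus\{a\}})$ with sequences $w_a$ of
$\pm1$-valued functions; these suffice to attain $\|u\|_{\partial A}$. Refining $\cP_j$ by the level sets of the
$w_a$ gives a simple partition, so $|\lim_{\cU}\av(g-g^j)w|\le(\sigma-\|g^j\|_L^2)^{1/2}$, which tends to $0$.

We now prove~\eqref{eq:sum} by induction on $|\cD|$; both sides are the constants when $\cD=\emptyset$. Let $\cA$ be
the set of maximal members of $\cD$. A generator of $L(\cD)$ can be written as $\prod_{A\in\cA}g_A$. Split each
$g_A$ as $u_A+s_A$ and expand. The term $\prod u_A$ lies in $L_{\cA}$. Multiplication by a bounded sequence is
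continuous on $L$, so a term containing $s_A$ lies in $L(\cD\setminus\{A\})$. This proves~\eqref{eq:sum}.

Taking all nonempty sets for $\cD$ gives $L=\bigoplus_{\cA}L_{\cA}$, and (b) follows. We have
$\lim_{\cU}\|g\|_{\cA}=0$ exactly when $g\perp L({\downarrow}\cA)$, which gives (c). Finally, $T_j$ is the orthogonal
projection onto $L({\downarrow}\{[k]\setminus\{j\}\})$. So $\Delta_J$ is the projection onto the sum of the $L_{\cA}$
with support $J$, which gives (d).
\end{proof}

Since $f_H$ is symmetric, parts (c) and (d) have the following consequence.

\begin{cor} \label{cor:spec}
A hypergraph sequence satisfies $\Disc{\cA}$ if and only if $\spec(f_H)$ contains no $\cA'\le\cA$. It satisfies
$\Bal{\cA}$ if and only if $\spec(f_H)$ contains no $\cA'\preceq\cA$.
\end{cor}

\subsection{Balanced discrepancy}

Let $\kappa=\min\{p,1-p\}$. For symmetric $g:[n]^k\to[-\kappa,\kappa]$, let $H(g)$ be the random hypergraph in which
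each $k$-set $\{x_1,\dots,x_k\}$ is independently an edge with probability $p+g(x)$. Hoeffding's inequality and a
union bound over the $2^{kn^{k-1}}$ choices of $\pm1$-valued functions $u_A$ show that, with probability at least
$1-e^{-n}$,
\begin{equation} \label{eq:sample}
  \|f_{H(g)}-g\|_\square=O(n^{-1/2}).
\end{equation}
Thus $f_{H(g)}-g$ is flat, and by Lemma~\ref{lem:decomp}(a) its spectrum contains no proper pattern.

\begin{lemma} \label{lem:bal}
Every conjunction of properties $\Bal{\cA}$ is an admissible discrepancy property.
\end{lemma}

\begin{proof}
As $\Delta_J$ is self-adjoint, $\Bal{\cA}$ is defined by the tests $2^{-k}\Delta_J\prod u_A$. For a conjunction, take
the union of the families of tests. Condition (i) follows from~\eqref{eq:sample} with $g=0$ and
Corollary~\ref{cor:spec}. For (ii), note that $\Bal{\emptyset}$ says that the edge density tends to $p$. If
$\cA\neq\emptyset$, then by~\eqref{eq:cs} $\Bal{\cA}$ is equivalent to $\dev_{\cA}(2^{-k}\Delta_Jf_H)=o(1)$.
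Expanding $\Delta_J$ and $f_H$ writes this quantity, up to $o(1)$, as a fixed linear combination of densities $t(F,H)$.
\end{proof}

\section{Constructions} \label{sec:con}

We write $\E$ for expectation over the random choices made in a construction.

\subsection{Transferring a pattern}

The first construction rebuilds a given sequence of structures on a new vertex set. It preserves all limiting
densities, but aligns a chosen pattern of the spectrum with functions prescribed in advance.

A \emph{labeling} $\xi$ of a set $V$ assigns a number $\xi_S\in[0,1]$ to each nonempty $S\subseteq V$ with $|S|\le k$.
It is \emph{uniform} if the labels are independent and uniformly distributed. For an injection $y:A\to V$, let
$\xi[y]$ be the labeling $(\xi_{y(I)})_I$ of $A$. We need the following representation theorem;
see~\cite[Theorem~7.22 and Lemma~7.35]{Kal}.

\begin{thm} \label{thm:ah} \textbf{(Aldous, Hoover)}
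Let $(X_a)$ be a random array with values in a compact metric space, indexed by the tuples $a$ of at most $k$ distinct
positive integers. Suppose that its law is invariant under permutations of $\mathbb N$, and that subarrays on disjoint
sets of integers are independent. Then there are measurable functions $F_1,\dots,F_k$ such that $(X_a)$ has the law
of $(F_{|a|}(\xi[a]))$, where $\xi$ is a uniform labeling of $\mathbb N$.
\end{thm}

A sequence of structures $G_i$ \emph{converges to} $(\lambda_q)_{q\ge1}$ if, for every $q$, the law of $G_i[y]$ for a
uniformly random injection $y:[q]\to V_i$ tends to $\lambda_q$.

\begin{lemma} \label{lem:transfer}
Let $\{G_i\}$ be structures of arity at most $k$ whose orders tend to infinity, let $\Phi$ be a rule, and let
$\cA\in\spec(\Phi_G)$. Then there are a subsequence converging to some $(\lambda_q)$ and a constant $c>0$ with the
following property. For every $n\ge k$ and all $u_A:[n]^A\to[-1,1]$, $A\in\cA$, there is a random structure $G'$ on
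$[n]$ such that
\begin{itemize}
\item[(a)] almost surely $G'$ lies in the support of $\lambda_n$;
\item[(b)] $\E|\ip h{\Phi_{G'}}|\ge c\,|\ip h{\prod_Au_A}|$ for every symmetric $h$ vanishing on the diagonal;
\item[(c)] if $n\to\infty$ along a sequence on which all $u_A$ are flat, then $G'$ converges to $(\lambda_q)$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
Pass to a subsequence with flat $v_A:V^A\to[-1,1]$ such that $\ip{\Phi_G}{\prod v_A}\to\delta\ne0$. Identify $V^A$ with
$V^{|A|}$. Sample independent uniform vertices $y_1,y_2,\dots$ of $G_i$. Let $X_a$ record the color of the tuple $y_a$,
and the values $v_A(y_a)$ for $|A|=|a|$; a fixed color is used when none is defined. By compactness we may assume that
these arrays converge in law, and the limit satisfies the hypotheses of Theorem~\ref{thm:ah}.

We obtain a measurable map from labelings $\xi$ to structures $G(\xi)$, with $G(\xi)[y]=G(\xi[y])$, such that $G(\xi)$
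has law $\lambda_q$ for a uniform labeling of $[q]$. We also obtain functions $\phi_A$ of the labelings of $A$, with
$|\phi_A|\le1$. For labelings $\zeta$ of $[k]$, the function $W(\zeta)=\Phi(G(\zeta))$ is invariant under permutations of
$[k]$, and
\begin{equation} \label{eq:delta}
  \int W\prod_{A\in\cA}\phi_A\,d\zeta=\delta.
\end{equation}

By~\eqref{eq:cs}, $\dev_{\partial A}(v_A)\to0$. So the product of $\phi_A$ over the $2^{|A|}$ edges of a uniformly labeled
octahedron has mean zero. Repeat the Cauchy--Schwarz argument for~\eqref{eq:cs}, duplicating in step $a$ all labels
$\zeta_I$ with $a\in I$. It shows that $\phi_A$ is orthogonal to every product $\prod_{a\in A}w_a$ in which $w_a$ is a
bounded function of the labeling of $A\setminus\{a\}$. These products span a dense subspace of the square-integrable
functions of $(\zeta_I)_{I\subsetneq A}$. After a change on a null set we therefore have, for all values of the other labels,
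\begin{equation} \label{eq:meanzero}
  \int\phi_A\,d\zeta_A=0.
\end{equation}

Now let $V=[n]$, and make the following independent uniform choices:
\begin{itemize}
\item a type $\tau(v)\in[k]$ for each $v\in V$;
\item a function $\epsilon_{\{A,A'\},j}:V\to\{\pm1\}$ for each pair of distinct $A,A'\in\cA$ and each $j\in A\cap A'$;
\item a number $\theta_A\in[-1,1]$ for each $A\in\cA$.
\end{itemize}
For $y\in V^A$ put
\[
  \tilde u_A(y)=\theta_A\,u_A(y)\prod_{j\in A}\Big(\one[\tau(y_j)=j]
  \prod_{A'\in\cA\setminus\{A\},\ A'\ni j}\epsilon_{\{A,A'\},j}(y_j)\Big).
\]
Given these choices, draw a labeling $\xi$ of $V$ with density
\begin{equation} \label{eq:density}
  \prod_{S}\Big(1+\sum_{A\in\cA}\ \sum_{y:A\to S\text{ bijective}}\tilde u_A(y)\,\phi_A(\xi[y])\Big),
\end{equation}
and let $G'=G(\xi)$. The types on $S$ allow at most one nonzero summand, so each factor is nonnegative. The factor for $S$
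involves only labels of subsets of $S$, and by~\eqref{eq:meanzero} its integral in $\xi_S$ is $1$. Integrating out the sets
in order of decreasing size shows that~\eqref{eq:density} is a probability density, and that its marginal on the subsets of
any $Y\subseteq V$ is the product over $S\subseteq Y$. The law of $\xi$ is absolutely continuous with respect to the uniform
law, which proves (a).

A \emph{placement} in $[q]$ is a pair $(A,\alpha)$ with $A\in\cA$ and $\alpha:A\to[q]$ injective. For an injection
$x:[q]\to V$ and a bounded function $\Psi$ of the labelings of $[q]$, expanding the marginal gives
\begin{equation} \label{eq:expand}
  \E\big[\Psi(\xi[x])\mid\tau,\epsilon,\theta\big]
  =\sum_\Pi\ \Big(\prod_{(A,\alpha)\in\Pi}\tilde u_A(x\circ\alpha)\Big)
  \int\Psi(\zeta)\prod_{(A,\alpha)\in\Pi}\phi_A(\zeta[\alpha])\,d\zeta,
\end{equation}
where $\Pi$ ranges over the sets of placements with distinct images.

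To prove (b), take $q=k$ and $\Psi=W$. Since monomials are linearly independent, there is a polynomial $\rho$ with
$\E\rho(\theta_A)\theta_A^d=\one[d=1]$ for $0\le d\le2^k$. Multiply~\eqref{eq:expand} by $Z=\prod_A\rho(\theta_A)$ and take
expectations. Averaging over $\theta$ leaves only those $\Pi$ with exactly one placement $(A,\alpha_A)$ for each $A$.
Averaging over $\epsilon$ leaves only those with $\alpha_A(j)=\alpha_{A'}(j)$ for all $j\in A\cap A'$. So the $\alpha_A$ are
the restrictions of one map $\iota:J\to[k]$, where $J$ is the support of $\cA$. Averaging over $\tau$ gives the factor
$k^{-|J|}$ if $\iota$ is injective, and $0$ otherwise. For injective $\iota$ the integral equals $\delta$,
by~\eqref{eq:delta} and the invariance of $W$. As $h$ is symmetric, all injections contribute equally, and
\[
  \E\big[Z\,\ip h{\Phi_{G'}}\big]=\frac{k!}{(k-|J|)!\,k^{|J|}}\ \delta\ \Big\langle h,\prod_Au_A\Big\rangle .
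\]
Since $|Z|$ is bounded in terms of $k$, this proves (b).

To prove (c), let $K$ be a structure on $[q]$, take $\Psi=\one[G(\zeta)=K]$, and average~\eqref{eq:expand} over $x$. The term
$\Pi=\emptyset$ gives $\lambda_q(K)$. In any other term choose a placement $(A,\alpha)$ with $|A|$ largest. If $|A|\ge2$, then
$\tilde u_A$ is $u_A$ times functions of single vertices, and every other placement omits a point of $\alpha(A)$. So the term
is $o(1)$ by~\eqref{eq:flat}. If $A=\{j\}$, then up to $O(1/n)$ the term has the factor $\av_yu_A(y)\one[\tau(y)=j]$, whose mean
square is $(\av u_A)^2/k^2+O(1/n)=o(1)$. Hence the expected density of $K$ in $G'$ tends to $\lambda_q(K)$. The same argument on
$[2q]$, applied to two disjoint copies of $K$, shows that the second moment tends to $\lambda_q(K)^2$. This proves (c).
\end{proof}

\subsection{Degenerating a pattern}

The second construction is responsible for the order $\preceq$. It produces hypergraphs with pattern $\cA'$ which imitate the
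pattern $\cA$ arbitrarily well.

\begin{lemma} \label{lem:signs}
There are $c,C>0$, depending only on $k$ and $p$, such that the following holds for all proper patterns $\cA'\preceq\cA$ and all
$m\ge1$. There is a hypergraph sequence, with one member on $[n]$ for each large $n$, such that
\begin{itemize}
\item[(a)] the proper patterns in $\spec(f_H)$ are exactly the permuted copies of $\cA'$;
\item[(b)] there are $u_A:[n]^A\to\{\pm1\}$, $A\in\cA$, with $\dev_{\partial A}(u_A)\le C/m$ and $\ip{f_H}{\prod u_A}\ge c$.
\end{itemize}
\end{lemma}

\begin{proof}
Permute $\cA'$ so that each $A'\in\cA'$ can be assigned to some $A\in\cA$ containing it. The two patterns then have the same
support $J$. Let $n\ge m$, and let $\pi:[n]\to[m]$ be reduction modulo $m$, applied to tuples coordinatewise. Choose independent
uniformly random functions $r_A:[m]^A\to\{\pm1\}$ and $s_{A'}:[n]^{A'}\to\{\pm1\}$. Put
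\[
  u_A(x_A)=r_A(\pi(x_A))\prod_{A'\text{ assigned to }A}s_{A'}(x_{A'}),\qquad R=\prod_{A\in\cA}u_A,
\]
and let $\bar R$ be the average of $R$ over all permutations of the coordinates. For $z\in[m]^{A'}$ let
$s_{A',z}=s_{A'}\one[\pi(x_{A'})=z]$.

An octahedron contributes zero to $\E\dev_{\partial A}(u_A)$ unless one of its pairs of vertices has the same image under $\pi$.
Hence $\E\dev_{\partial A}(u_A)\le2k/m$, and similarly $\E\dev_{\partial A'}(s_{A',z})\le k/n$. A product of our random signs, with
repetitions allowed, has expectation $0$ or $1$. So the identity permutation alone shows that $\E\ip R{\bar R}\ge1/k!$, and thus
$\ip R{\bar R}\ge1/(2\cdot k!)$ with probability at least $1/(2\cdot k!)$. By Markov's inequality we can fix the signs so that this
holds together with $\dev_{\partial A}(u_A)\le C/m$ and $\dev_{\partial A'}(s_{A',z})=O_m(1/n)$ for all $A,A',z$.

Let $H$ be an outcome of $H(\kappa\bar R)$ satisfying~\eqref{eq:sample}. Since $\cA$ is proper,
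$\ip{f_H}R=\kappa\ip{\bar R}R+o(1)$, which gives (b). Since $\cA'$ has support $J$,
\[
  R=\sum_{z\in[m]^J}\ \prod_{A\in\cA}r_A(z_A)\prod_{A'\in\cA'}s_{A',z_{A'}} .
\]
For fixed $m$ this is a finite sum of $\cA'$-products. So (b) shows that $\cA'\in\spec(f_H)$. By Lemma~\ref{lem:decomp}(a)
and~\eqref{eq:sample}, every proper pattern in $\spec(f_H)$ is a permuted copy of $\cA'$.
\end{proof}

\section{The lattice} \label{sec:lattice}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Lemma~\ref{lem:bal}. For the other, suppose that $\Test{\cB}$ is admissible. Symmetrizing the tests and setting them
to zero on the diagonal does not change $\ip{f_H}B$, so we assume this has been done. Let $\cS$ be the union of $\spec(B)$ over all
sequences $B_i\in\cB_{m_i}$ with $m_i\to\infty$. It is closed under permutations of $[k]$.

\begin{claim} \label{c:spec}
A sequence $\cH$ satisfies $\Test{\cB}$ if and only if $\spec(f_H)\cap\cS=\emptyset$.
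\end{claim}

\begin{proof}
If $\cH$ fails the property, then along a subsequence there are tests with $|\ip{f_H}B|$ bounded away from zero.
Lemma~\ref{lem:decomp}(b) gives a pattern in $\spec(f_H)\cap\cS$.

Conversely, suppose that $\cH$ satisfies the property and $\cA\in\spec(f_H)\cap\cS$. Choose tests $B_i\in\cB_{m_i}$ and flat functions
$u_A:[m_i]^A\to[-1,1]$ with $|\ip{B_i}{\prod u_A}|\ge\delta>0$. Regard hypergraphs as structures of arity $k$. Let $\Phi$ be $1-p$ on
the structure representing a single edge and $-p$ on all others, so that $\Phi_H=f_H$. Apply Lemma~\ref{lem:transfer} to $\cH$, with
these $u_A$ and $n=m_i$.

By part (a), the resulting random structure is a hypergraph $H'_i$ on $[m_i]$. By part (b), $|\ip{f_{H'_i}}{B_i}|\ge c\delta/2$ with
probability at least $c\delta/2$. By part (c) and a diagonal argument, we can choose such outcomes for all large $i$ so that $\{H'_i\}$
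converges to the same limit as a subsequence of $\cH$. That subsequence satisfies $\Test{\cB}$ and $\{H_i'\}$ does not. This contradicts
condition (ii).
\end{proof}

\begin{claim}
$\cS$ is a down-set of $P_k$.
\end{claim}

\begin{proof}
For the random hypergraph, $f_H$ is almost surely flat by~\eqref{eq:sample}, while $\ip{f_H}{f_H}\ge\kappa^2-o(1)$. So
$\{[k]\}\in\spec(f_H)$. By condition (i) and Claim~\ref{c:spec}, $\{[k]\}\notin\cS$.

Suppose that $\cA'\preceq\cA$, with $\cA\in\cS$ and $\cA'\notin\cS$. For each $m$, the sequence given by Lemma~\ref{lem:signs} has spectrum
disjoint from $\cS$, so it satisfies $\Test{\cB}$. Choose from it a hypergraph $H_m$ with at least $m$ vertices and error at most $1/m$. Then
$\{H_m\}$ satisfies $\Test{\cB}$. But along this sequence the functions $u_A$ of Lemma~\ref{lem:signs}(b) are flat, by~\eqref{eq:cs}. So $\cA$
lies in its spectrum, contradicting Claim~\ref{c:spec}.
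\end{proof}

By the two claims and Corollary~\ref{cor:spec}, $\Test{\cB}$ is equivalent to $\bigwedge_{\cA\in\cS}\Bal{\cA}$. If $\cS'\subseteq\cS$ are
down-sets, the implication between their properties is clear. If instead $\cA\in\cS'\setminus\cS$, then Lemma~\ref{lem:signs} with $\cA'=\cA$
gives a sequence which satisfies the property of $\cS$ and fails that of $\cS'$. This also proves uniqueness. The statement about $\Disc{\cA}$
follows from Corollary~\ref{cor:spec}.
\end{proof}

Here is a concrete property outside Towsner's family. Let $k=3$, and for a graph $G$ and a vertex set $X$ let $e(G,X)$ count the pairs
$(e,v)\in E(G)\times X$ with $e\cup\{v\}\in E(H)$. Require that $H$ has density $p+o(1)$, and that
\[
  e(G,X)=e(G,V\setminus X)+o(n^3)\qquad\text{for all graphs $G$ and all $X$ with }|X|=\lfloor n/2\rfloor.
\]
By convexity, the second condition is equivalent to $\|(I-T_3)f_H\|_{12|3}=o(1)$. Since $I-T_3=\sum_{J\ni3}\Delta_J$, Lemma~\ref{lem:decomp} shows
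that the down-set of this property is $\{\emptyset,\ 1,\ 1|2,\ 1|2|3,\ 12|3\}$. It lies strictly between $\Disc{1|2|3}$ and $\Disc{12|3}$. It
contains $12|3$ but not $12$, so the property is not a conjunction of Towsner's properties.

\section{Witnesses and \texttt{CliqueDisc}$[\ell,s]$} \label{sec:wit}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Let $\cS$ be the union of $\spec(\Phi_G)$ over all sequences in $\cG$ whose orders tend to infinity. Off the diagonal, $\Phi_G$ is a sum of boundedly
many products of bounded functions of at most $k-1$ variables. By~\eqref{eq:flat}, every pattern in $\cS$ is proper. If $\Wit{\cG,\Phi}$ fails, then
Lemma~\ref{lem:decomp}(b) gives some $\cA\in\spec(f_H)\cap\cS$, so $\Disc{\cA}$ fails.

Conversely, let $\cA\in\cS$ and apply Lemma~\ref{lem:transfer}. Since $\cG$ is hereditary, each $\lambda_n$ is supported on $\cG$, so $G'\in\cG$ almost
surely. Part (b) of that lemma does not require the $u_A$ to be flat. Hence, for all $n\ge k$ and all symmetric $f$ vanishing on the diagonal,
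\begin{equation} \label{eq:lower}
  c\,\|f\|_{\cA}\le\max_{G\in\cG,\ V(G)=[n]}|\ip f{\Phi_G}| .
\end{equation}
So $\Wit{\cG,\Phi}$ is equivalent to $\bigwedge_{\cA\in\cS}\Disc{\cA}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\gamma$ have pattern $\cA$. Absorbing each non-maximal factor into a maximal one, we can write $\prod_A\gamma_A(G(x_A))$ off the diagonal as
$\prod_{A\in\cA}u_A(x_A)$ with bounded $u_A$. Together with~\eqref{eq:fourier}, this proves the upper bound.

Now suppose that $\widehat\Phi(\gamma)\ne0$, and let $G$ be a uniformly random coloring. In an octahedron with distinct vertices, the factors
$\gamma_A(G(x_A))$ of $u_A$ have mean zero and are independent of each other and of the absorbed factors. So $\E\dev_{\partial A}(u_A)=O(1/n)$. By
orthonormality and the second moment method, $\ip{\Phi_G}{\prod u_A}\to\widehat\Phi(\gamma)$ in probability. Thus $\cA\in\spec(\Phi_G)$ for some sequence
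of colorings, and~\eqref{eq:lower} gives the lower bound.
\end{proof}

Recall the properties of~\cite{LM}. For $\pi=k_1+\dots+k_t$ with $t\ge2$, the tests of $\Expand{\pi}$ are the products $\prod_j\one[x_{B_j}\in S_j]$, where
$B_1,\dots,B_t$ is a partition of $[k]$ with $|B_j|=k_j$ and $S_j\subseteq\binom V{k_j}$ is arbitrary. For $1\le\ell<k$ and $1\le s\le\binom k\ell$, the tests
of $\CD{\ell,s}$ are the indicators of the $k$-subsets of $V(G)$ which induce at least $s$ edges of an $\ell$-uniform hypergraph $G$. Chung~\cite{Ch12}
requires $V(G)=V$, while Lenz and Mubayi allow $V(G)\subseteq V$.

\begin{cor} \label{cor:cd}
The error of $\Expand{\pi}$ is within a constant factor of $\|f_H\|_{\{B_1,\dots,B_t\}}$. With either definition, the error of $\CD{\ell,s}$ is within a
constant factor of $\|f_H\|_{\binom{[k]}\ell}$. In particular the two definitions are equivalent, and every implication among these properties holds with a
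linear loss in the error.
\end{cor}

\begin{proof}
We use colors which are vectors of bits, the Walsh basis, and Theorem~\ref{thm:linear}. For expansion, bit $j$ records membership in $S_j$, and $\Phi$ is the
symmetrized test. Each indicator is $(1+\chi)/2$ for a basis function $\chi$, with a suitable sign convention, so no cancellation occurs. Hence
$\{B_1,\dots,B_t\}$ belongs to $\cS(\Phi)$, and it is the greatest element under $\le$.

For clique discrepancy, one bit records the edges of $G$. Let $N=\binom k\ell$. With Chung's definition, the coefficient of the product of the $N$ characters of
this bit is, up to sign,
\[
  2^{-N}\sum_{j\ge s}(-1)^j\binom Nj=(-1)^s2^{-N}\binom{N-1}{s-1}\ne0 .
\]
With the other definition, a second bit records $V(G)$, and this coefficient is multiplied by $2^{-k}$. In both cases $\binom{[k]}\ell$ is the greatest element
of $\cS(\Phi)$.

Finally, $\|f_H\|_{\cA'}\le\|f_H\|_{\cA}$ whenever $\cA'\le\cA$. By Theorem~\ref{thm:main}, $\Disc{\cA}$ implies $\Disc{\cA'}$ only in this case.
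\end{proof}

\section{Deviation} \label{sec:dev}

We prove Theorem~\ref{thm:dev} by induction on $k$. The base case uses the factorization form of Grothendieck's inequality; see~\cite[Theorem~2.1]{Pis}.

\begin{thm} \label{thm:gt} \textbf{(Grothendieck)}
There is an absolute constant $K$ with the following property. If $M$ is a real matrix with $|u^TMv|\le D$ for all vectors $u,v$ with entries in $[-1,1]$, then
$M=PAQ$, where $A$ has operator norm at most $KD$, and $P,Q$ are diagonal with $\tr P^2=\tr Q^2=1$.
\end{thm}

For the inductive step, let $k\ge3$ and $g:V^k\to[-1,1]$. Write $g_z=g(\cdot,z)$, let $N=\|\cdot\|_{\partial[k-1]}$, and put $c(z,z')=N(g_zg_{z'})\in[0,1]$.

\begin{lemma} \label{lem:weak}
For every $\beta>0$, the proportion of pairs $(z,z')\in V^2$ with $c(z,z')>\beta$ is at most $2e\|g\|_\square^2/\beta^2$.
\end{lemma}

\begin{proof}
Let $D=\|g\|_\square$. The functions which involve the last coordinate $z$ can be chosen separately for each $z$. So $\av_zN(ug_z)\le D$ for every
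$u:V^{k-1}\to[-1,1]$.

Let $z_1,\dots,z_m\in V$, and let $\alpha_j\ge0$ satisfy $\sum\alpha_j^2\le1$. With independent random signs $\epsilon_j$, form the classical Riesz product
\[
  u=e^{-1/2}\operatorname{Im}\prod_{j=1}^m\big(1+\sqrt{-1}\,\epsilon_j\alpha_jg_{z_j}\big).
\]
Then $|u|\le e^{-1/2}\prod(1+\alpha_j^2)^{1/2}\le1$ and $\E\epsilon_ju=e^{-1/2}\alpha_jg_{z_j}$. Since $N$ is a norm, for all $z$ and $j$ we have
$\E N(ug_z)\ge N(\E\epsilon_jug_z)=e^{-1/2}\alpha_jc(z_j,z)$. Therefore
\begin{equation} \label{eq:max}
  \av_z\max_j\alpha_jc(z_j,z)\le\sqrt e\,D .
\end{equation}

Let $\Gamma(z)=\{z':c(z,z')>\beta\}$; we may assume that some $\Gamma(z)$ is nonempty. Starting with $R_1=V$, choose $z_j\in V$ to maximize $|\Gamma(z_j)\cap R_j|$, and put
$S_j=\Gamma(z_j)\cap R_j$ and $R_{j+1}=R_j\setminus S_j$. Stop when the maximum is zero. Let $\nu_j=|S_j|/n$. Taking $\alpha_j$ proportional to $\nu_j$
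in~\eqref{eq:max} gives $\beta(\sum\nu_j^2)^{1/2}\le\sqrt e\,D$.

Since $c$ is symmetric, both members of any pair with $c(z,z')>\beta$ lie in $\bigcup S_j$. If $z\in S_j$ and $z'\in S_{j'}$ with $j\le j'$, then $z'$ lies in
$\Gamma(z)\cap R_j$, which has at most $|S_j|$ elements. So the proportion of such pairs is at most $2\sum\nu_j^2\le2eD^2/\beta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
Let $D=\|g\|_\square$. For $k=2$, regard $g$ as a matrix and factor $M=g/n^2$ as $PAQ$ by Theorem~\ref{thm:gt}. The matrix $Y=Qg^TP$ has Frobenius norm at most $1$, so
\[
  \dev_2(g)=\tr(Mg^TMg^T)=\tr(AYAY)\le\|AY\|_F^2\le K^2D^2 .
\]
For $k\ge3$, let $\psi(t)=t^2(\log(e/t))^{k-3}$, with $\psi(0)=0$. By induction,
\[
  \dev_k(g)=\av_{z,z'}\dev_{k-1}(g_zg_{z'})\le C_{k-1}\av_{z,z'}\psi(c(z,z')).
\]
We have $\psi(t)=O_k(\psi(D))$ for $t\le D$, and $\psi(t)\le t^2(\log(e/D))^{k-3}$ for $D<t\le1$. By Lemma~\ref{lem:weak},
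\[
  \av_{z,z'}c(z,z')^2\le D^2+\int_D^12\beta\cdot\frac{2eD^2}{\beta^2}\,d\beta\le4eD^2\log(e/D).
\]
Combining these estimates completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
Let $\cA_\ell=\{[k]\setminus\{a\}:k-\ell<a\le k\}$, so that $\dev_\ell=\dev_{\cA_\ell}$. By~\eqref{eq:cs}, $\Dev{\ell}$ is equivalent to $\Disc{\cA_\ell}$. By
Corollary~\ref{cor:cd}, we may replace the error of an expansion or clique discrepancy property by a norm $\|f_H\|_{\cA}$. Theorem~\ref{thm:main} then shows that
Table~\ref{tab} covers every valid implication.

We first show that the exponents are at least as stated. The first row is Corollary~\ref{cor:cd}. In the second row $\cA\le\cA_\ell$, so
$\|f_H\|_{\cA}\le\|f_H\|_{\cA_\ell}\le\dev_\ell(f_H)^{2^{-\ell}}$. The third row follows from $\dev_{\ell-1}(f_H)^2\le\dev_\ell(f_H)$, which is one application of the
Cauchy--Schwarz inequality. The fourth follows from $\dev_j(f_H)\le\|f_H\|_{\cA_j}\le\|f_H\|_\square$, and the fifth from Theorem~\ref{thm:dev}.

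For the upper bounds, let $H$ be an outcome of $H(g)$ satisfying~\eqref{eq:sample}. Then $\|f_H\|_{\cA}=\|g\|_{\cA}+o(1)$ for every proper $\cA$. Replacing one factor at a
time and using~\eqref{eq:flat}, we also have $\dev_\ell(f_H)=\dev_\ell(g)+o(1)$.

If $g$ is a small constant $\eta>0$, then $\|g\|_{\cA}=\eta$ and $\dev_\ell(g)=\eta^{2^\ell}$. Letting $\eta\to0$ shows that the first three rows are optimal. Next let
$S\subseteq V$ have size $\lfloor\eta n\rfloor$, and let $g(x)=\kappa\,\one[x_a\in S\text{ for some }a]$. Then $\|g\|_\square\le k\eta$. Counting only the configurations with
$x_1\in S$, or with $y_1^0,y_1^1\in S$, gives
\[
  \dev_j(g)\ge\kappa^{2^j}\eta-o(1)\quad(j<k),\qquad \dev_k(g)\ge\kappa^{2^k}\eta^2-o(1).
\]
So the last two rows are optimal as well.
\end{proof}

\end{document}
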